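\documentclass[10pt]{article}
\usepackage[a4paper,total={39pc,53pc}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption}{A1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\Aone}{\textbf{A1}}

\title{Ergodicity and long-time accuracy of Langevin splitting schemes\\ with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the usual splitting schemes for kinetic Langevin dynamics, BAOAB among them, for particles in a periodic box of dimension $d\geq2$ whose interaction has a repulsive singularity $r^{-s}$. The main examples are the Lennard-Jones and Coulomb potentials. The force is not truncated and no step is rejected. We first prove that these schemes are geometrically ergodic for every timestep $\gamma$. Their stationary velocities have tail index $d/(s+1)$, so that the stationary kinetic energy is infinite in both examples. We next prove that the Gibbs measure is nevertheless approached at a rate uniform in $\gamma$, with an error $\mathrm O(\gamma^2)$ in total variation, and that this accuracy lasts for $\exp(\gamma^{-b})$ steps for any $b<2s/(s+2)$. Finally, for $s>3d-2$ we construct resonant orbits which trap the scheme for a stretched exponential time. The global timestep-uniform bounds known for Lipschitz forces therefore fail for the Lennard-Jones fluid.
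\end{abstract}

\section{Introduction}

Molecular simulations at constant temperature are commonly carried out by integrating kinetic Langevin dynamics; see \cite{AT17} for the practice and \cite{LM15,LS16} for the mathematical background. Consider $N$ particles in a periodic box of dimension $d$, and choose units in which the side of the box, the masses and the temperature equal $1$. With $D=dN$ and $\T=\R/\Z$, the positions $\mathrm X_t\in\T^D$ and velocities $\mathrm V_t\in\R^D$ solve
\begin{equation}\label{eq:sde}
\rmd \mathrm X_t=\mathrm V_t\,\rmd t,\qquad \rmd \mathrm V_t=[F(\mathrm X_t)-\kappa \mathrm V_t]\,\rmd t+\sqrt{2\kappa}\,\rmd \mathrm B_t ,
\end{equation}
where $F=-\nabla U$ and $\kappa>0$. The purpose is to sample the Gibbs measure $\mu$, whose density is proportional to $\rme^{-H}$, with $H(x,v)=U(x)+|v|^2/2$. Atomistic potentials are singular: $U$ blows up like $r^{-s}$ when two particles come within a distance $r$, with $s=12$ for Lennard-Jones interactions and $s=1$ for Coulomb interactions in dimension $3$.

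For the continuous dynamics these singularities are well understood. Ergodicity was proved in \cite{CG10}, and geometric ergodicity by Herzog and Mattingly \cite{HM19} and by Lu and Mattingly \cite{LuM20}. In simulations, \eqref{eq:sde} is replaced by a splitting scheme with timestep $\gamma$ \cite{BO10,LM13}. For smooth forces on the torus, such a scheme has an invariant measure within $\mathrm O(\gamma^2)$ of $\mu$ \cite{BO10,LMS16}. For globally Lipschitz and confining forces, Durmus, Enfroy, Moulines and Stoltz \cite{DEMS} proved convergence to the invariant measure at a rate which, in physical time, does not depend on $\gamma$.

When the force is not globally Lipschitz, explicit schemes can be transient \cite{RT96,MSH02}, and the existing long-time results concern modified algorithms. One may use implicit steps \cite{MSH02}, discard exploding trajectories \cite{MT05}, add a Metropolis test \cite{BV10,BH13}, or design explicit integrators for potentials of polynomial growth \cite{Jin26,CCHT26}. The work closest to ours is that of Journel \cite{Jou23}, who obtains weak error expansions for singular potentials with a scheme stopped at high energy. For the unmodified schemes with singular potentials, it was to our knowledge not known whether an invariant probability measure exists, for how long the Gibbs measure is correctly sampled, or whether convergence is uniform in the timestep.

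We answer these three questions. For the Lennard-Jones fluid in dimension $3$ the answers are as follows. The scheme is geometrically ergodic for every $\gamma$, but its stationary velocities have tails of order $t^{-3/13}$. It samples $\mu$ with an error $\mathrm O(\gamma^2)$, at a rate uniform in $\gamma$, during at least $\exp(\gamma^{-12/7+\mathrm o(1)})$ steps. Some initial conditions of energy at most $\gamma^{-2}$ keep a large velocity during at least $\exp(\gamma^{-18/17+\mathrm o(1)})$ steps, so that convergence is not uniform.

Our minorization condition rests on the idea of \cite{DEMS}. Over a short physical time, the noise is split into its total effect and an independent bridge. Given the bridge, the final state is a small Lipschitz perturbation of a Gaussian vector. Since this argument works bridge by bridge, we can keep only the bridges which stay away from the singularities. The Lyapunov function combines the modified Hamiltonians of backward error analysis \cite{BG94,HLW06} with a cross term, in the spirit of \cite{MSH02,HM19,LuM20}. We also borrow from \cite{BH13} the principle of proving mixing up to an exponentially small error, and from \cite{BO10} the control of the bias by the energy error. The trapping orbits are related to the accelerator modes of the standard map \cite{Chi79}.

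\paragraph{Outline of the work.}
Section~\ref{sec:main} contains the assumptions and the results. Section~\ref{sec:strategy} explains the mechanisms informally for two particles, and Section~\ref{sec:examples} gives examples. We prove the minorization condition in Section~\ref{sec:minor}, the uniform estimates in Section~\ref{sec:uniform}, ergodicity in Section~\ref{sec:fixed}, and trapping in Section~\ref{sec:trap}. The appendix states the two classical results that we use.

\paragraph{Notation.}
For $y\in\T^d$, $|y|$ is the distance to $0$, and a small $y$ is identified with its shortest representative. For a signed measure $\xi$ and a function $\mathcal V\geq1$, we set $\|\xi\|_{\mathcal V}=\sup\{|\xi(f)|:|f|\leq\mathcal V\}$. The choice $\mathcal V=1$ gives $\tv{\xi}$. The Lebesgue measure is $\Leb$. Positive constants $c,C$ may change from line to line. They depend on $d,N,\kappa,U$ and on the exponents fixed in the statements. They do not depend on $\gamma$, except in Theorem~\ref{thm:ergodic} and its proof. We write $f\asymp g$ when $cg\leq f\leq Cg$.

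\section{Setting and main results}\label{sec:main}

\subsection{Assumptions on the potential and the numerical schemes}

\begin{assumption}
It holds $d\geq2$, $N\geq2$ and $U(x)=U_0(x)+\sum_{i<j}u_{ij}(x_i-x_j)$. The function $U_0\in\mathrm C^\infty(\T^D)$ is invariant under a common translation of all particles, and $u_{ij}\in \mathrm C^\infty(\T^d\setminus\{0\})$. There are $s>0$ and $c_{ij}>0$ such that, for every multi-index $m$,
\[
\partial^m\big(u_{ij}(y)-c_{ij}|y|^{-s}\big)=\mathrm o\big(|y|^{-s-|m|}\big)\qquad\text{as }y\to0 .
\]
\end{assumption}

Adding a constant, we assume that $U\geq1$. With $r(x)=\min_{i<j}|x_i-x_j|$, we then have
\begin{equation}\label{eq:Ubounds}
U\asymp r^{-s},\qquad |\partial^mU|\leq C_m r^{-s-|m|}.
\end{equation}
On the collision set $\{r=0\}$ we put $H=+\infty$ and $F=0$.

Let $A_t(x,v)=(x+tv,v)$ and $B_t(x,v)=(x,v+tF(x))$. These maps are bijections which preserve the Lebesgue measure. Let $\Phi_\gamma$ be one of the two Verlet maps
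\[
A_{\gamma/2}\circ B_\gamma\circ A_{\gamma/2}\quad\text{(position Verlet)},\qquad
B_{\gamma/2}\circ A_\gamma\circ B_{\gamma/2}\quad\text{(velocity Verlet)}.
\]
We study the Markov chain $Z_k=(X_k,V_k)$ given by
\begin{equation}\label{eq:scheme}
Z_{k+1}=\Phi_\gamma(X_k,\tau V_k+\sigma G_{k+1}),\qquad \tau=\rme^{-\kappa\gamma},\quad\sigma=\sqrt{1-\tau^2},
\end{equation}
where the $G_k$ are independent standard Gaussian vectors in $\R^D$. Its kernel is $R_\gamma$, and $\PP_z$ refers to the initial condition $z$. All the results hold for both choices of $\Phi_\gamma$. They involve the exponents
\[
\alpha=\frac d{s+1},\qquad b_*=\frac{2s}{s+2},\qquad b_\dagger=\frac{2(s-d)}{s+d+2}<b_* .
\]

\subsection{Ergodicity, uniform estimates and their limits}

\paragraph{Ergodicity for every timestep.}
The singularity does not make the scheme transient. It does, however, change the tails of the invariant measure.

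\begin{theorem}\label{thm:ergodic}
Assume \Aone\ and let $\gamma>0$.
\begin{enumerate}
\item[(a)] The kernel $R_\gamma$ has a unique invariant probability measure $\pi_\gamma$. For $0<p<\min(1,\alpha)$ there are $C$ and $\rho<1$ such that, for all $z=(x,v)$ and $n\geq0$,
\[
\tv{\delta_zR_\gamma^n-\pi_\gamma}\leq C\rho^n\,(1+|v|+|F(x)|)^p .
\]
\item[(b)] It holds $\pi_\gamma(|v|>t)\asymp t^{-\alpha}$ for $t\geq1$. If $\alpha\leq2$, then $n^{-1}\sum_{k=1}^n|V_k|^2\to\infty$ almost surely, for every initial condition.
\end{enumerate}
\end{theorem}

\paragraph{A localized minorization condition.}
For $L>0$, introduce the event
\[
\mathcal G_n(L)=\{H(Z_k)+\sigma|G_k|\leq L\ \text{ for }1\leq k\leq n\}.
\]

\begin{theorem}\label{thm:minor}
Assume \Aone. For every $L>0$ there are $\varepsilon,L',\bar\gamma>0$ and a probability measure $\mathsf m$ with the following property. For $\gamma\leq\bar\gamma$ there is an integer $n_\gamma\in[1/\gamma,3/\gamma]$ such that, whenever $H(z)\leq L$,
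\[
\PP_z\big(Z_{n_\gamma}\in\cdot\,,\ \mathcal G_{n_\gamma}(L')\big)\geq\varepsilon\,\mathsf m .
\]
\end{theorem}

\paragraph{Uniform convergence over stretched exponential times.}
The next result explains why the heavy tails of $\pi_\gamma$ are not seen in simulations with a small timestep.

\begin{theorem}\label{thm:uniform}
Assume \Aone\ and let $0<b<b_*$. There are $C,\lambda,\bar\gamma>0$ and probability measures $(\mu_\gamma)_{\gamma\leq\bar\gamma}$ satisfying
\begin{equation}\label{eq:bias}
\|\mu_\gamma-\mu\|_H\leq C\gamma^2
\end{equation}
such that, for $\gamma\leq\bar\gamma$, $H(z)\leq\gamma^{-b}$ and $1\leq n\leq\exp(\gamma^{-b})$,
\begin{equation}\label{eq:mix}
\tv{\delta_zR_\gamma^n-\mu_\gamma}\leq CH(z)\,\rme^{-\lambda n\gamma}+\exp(-\gamma^{-b}).
\end{equation}
Moreover, for every measurable $f$ with $|f|\leq H$ and every $\eta>0$,
\begin{equation}\label{eq:average}
\PP_z\Big(\Big|\frac1n\sum_{k=1}^nf(Z_k)-\mu(f)\Big|>C\gamma^2+\eta\Big)\leq\frac{CH(z)^2}{\eta^2n\gamma}+\exp(-\gamma^{-b}).
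\end{equation}
\end{theorem}

The bound \eqref{eq:average} applies to the kinetic and potential energies. A stretched exponential restriction on $n$ cannot be avoided in it.

\begin{proposition}\label{prop:blowup}
Assume \Aone\ with $\alpha<2$. Let $b>3$ and $n=\lceil\exp(\gamma^{-b})\rceil$. For any initial condition, $n^{-1}\sum_{k=1}^n|V_k|^2\to\infty$ in probability as $\gamma\to0$.
\end{proposition}

\paragraph{Failure of global uniform convergence.}
For steep singularities, the scheme has long-lived states with no counterpart in \eqref{eq:sde}.

\begin{theorem}\label{thm:trap}
Assume \Aone\ with $s>3d-2$, and let $0<b<b_\dagger$. For all sufficiently small $\gamma$ there is $z_\gamma$ with $H(z_\gamma)\leq\gamma^{-2}$ such that
\[
\PP_{z_\gamma}\big(|V_k|\geq\gamma^{-1/2}\ \text{ for all }k\leq\exp(\gamma^{-b})\big)\geq1-\exp(-\gamma^{-b}).
\]
Consequently, there are no constants $C,m,\lambda>0$ such that
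\begin{equation}\label{eq:false}
\tv{\delta_zR_\gamma^n-\pi_\gamma}\leq C\exp\big(H(z)^m-\lambda n\gamma\big)\qquad\text{for all $z$, all $n$ and all small $\gamma$.}
\end{equation}
\end{theorem}

We do not claim that $b_*$ and $b_\dagger$ are optimal. We also do not determine the limit of $\pi_\gamma$ as $\gamma\to0$, which would require comparing all the long-lived states of the scheme.

\section{Strategy of the proofs in a simple case}\label{sec:strategy}

This section is informal, and nothing in it is used later. Take two particles and follow their relative position on $\T^d$.

Given the past, the next point at which the force is evaluated has a bounded density, however large the velocity is. It falls within a distance $r$ of the singularity with probability of order $r^d$, and the velocity then receives a kick of order $\gamma r^{-s-1}$. The velocity is thus a contracting autoregression with innovations of tail index $d/(s+1)$. This is the content of Theorem~\ref{thm:ergodic}. It differs from the case of superquadratic potentials on $\R^d$, where a large kick causes a larger one.

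A collision at energy $E$ takes place at distance $E^{-1/s}$ and speed $E^{1/2}$. It lasts many timesteps as long as $E\ll\gamma^{-b_*}$. In this range the Verlet map conserves a modified energy to very high order, so friction dominates the numerical error. Leaving the range requires a thermal fluctuation of probability $\rme^{-cE}$. Together with Theorem~\ref{thm:minor}, this leads to Theorem~\ref{thm:uniform}.

At higher speeds, the successive evaluation points can run periodically through a nearly cubic lattice of small mesh $\ell$. Averaging over one period replaces $|y|^{-s}$ by a lattice sum. This sum has a well of depth $\ell^{d-s}$ at the centre of each cell. If the well is steep enough to balance the friction force, the motion locks onto the lattice and the particles do not slow down. The condition $s>3d-2$ makes this compatible with the validity of averaging.

\section{Examples of admissible potentials and schemes}\label{sec:examples}

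\subsection{Potentials}
Let $d=3$. The Lennard-Jones potential $c_1|y|^{-12}-c_2|y|^{-6}$, periodized or smoothly cut off at long range, satisfies \Aone\ with $s=12$. One may add periodic Coulomb terms of either sign and let the parameters depend on the pair. Here $\alpha=3/13$, $b_*=12/7$ and $b_\dagger=18/17$, and all the results apply. The periodic Coulomb gas with charges of one sign has $s=1$, $\alpha=3/2$ and $b_*=2/3$. All the results apply to it except Theorem~\ref{thm:trap}.

\subsection{Splitting schemes}
Write O for the update $v\mapsto\tau v+\sigma G$, as in \cite{LM13}. The image of the BAOAB chain under the bijection $\Gamma=A_{\gamma/2}\circ B_{\gamma/2}$ is \eqref{eq:scheme} with position Verlet. The image of the ABOBA chain under $\Gamma=B_{\gamma/2}\circ A_{\gamma/2}$ is \eqref{eq:scheme} with velocity Verlet. In both cases $\Gamma^{-1}$ preserves the Lebesgue measure and has an energy error of order $\gamma^2$. The computation of Section~\ref{sec:bias} therefore shows that it preserves the accuracy \eqref{eq:bias}. The schemes OBABO and OABAO differ from \eqref{eq:scheme} by an initial and a final half step O, each of which leaves $\mu$ invariant.

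\section{Proof of the minorization condition}\label{sec:minor}

We lift the positions to $\R^D$ and fix a point $z_0=(x_0,0)$ with $r(x_0)>0$. We first prove a minorization condition near $z_0$, and then steer the chain towards $z_0$.

\subsection{The scheme as a perturbation of a Gaussian sequence}

Suppose for the moment that $F$ is replaced by a bounded Lipschitz field. Then
\[
\Phi_\gamma(x,v)=(x+\gamma v,v)+\gamma\Theta(x,v),\qquad\Theta=(\gamma\Theta_1,\Theta_2),
\]
where $\Theta_1,\Theta_2$ are bounded Lipschitz functions of $(x,\gamma v)$, uniformly in $\gamma\leq1$. Let $M(x,v)=(x+\gamma\tau v,\tau v)$. The chain without force, started from $0$, is
\begin{equation}\label{eq:zeta}
\zeta_k=(\zeta_k^x,\zeta_k^v)=\sigma\sum_{j=0}^{k-1}\big(\gamma(1+\tau+\dots+\tau^j)G_{k-j},\ \tau^jG_{k-j}\big).
\end{equation}
Since $\sigma G_{j+1}=\zeta^v_{j+1}-\tau\zeta^v_j$, an induction gives
\begin{equation}\label{eq:duhamel}
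Z_k=M^kz+\zeta_k+\Xi_k,\qquad
\Xi_k=\gamma\sum_{j=0}^{k-1}M^{k-1-j}\,\Theta\big(X_j,\tau V_j+\zeta^v_{j+1}-\tau\zeta^v_j\big).
\end{equation}

\subsection{Conditioning on the bridge}

\begin{lemma}\label{lem:local}
There are $t_0\in(0,1/2]$, $\varepsilon,L'>0$ and a bounded neighbourhood $\mathsf B$ of $z_0$ such that, for $\gamma$ small, $n=\lceil t_0/\gamma\rceil$, $z\in\mathsf B$ and every Borel set $\mathsf A\subset\mathsf B$,
\[
\PP_z\big(Z_n\in\mathsf A,\ \mathcal G_n(L')\big)\geq\varepsilon\,\Leb(\mathsf A).
\]
\end{lemma}

\begin{proof}
Replace $F$ by a bounded Lipschitz field which agrees with it on a fixed closed ball around $x_0$ containing no collision. We use the norm $\|(x,v)\|=|x|+t_0|v|$ and set $\mathsf B=\{\|z-z_0\|\leq t_0\}$. In this proof $\gamma\leq t_0$, the constants $C$ do not depend on $t_0$, and maxima are over $k\leq n$.

For this norm, $\|M^k\|\leq C$ for $k\leq n$, while $\Theta$ is bounded by $Ct_0$ and $Ct_0$-Lipschitz. Consider two noise sequences $\zeta,\zeta'$ with the same $z$. By \eqref{eq:duhamel},
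\[
\max\|\Xi_k-\Xi'_k\|\leq Ct_0^2\big(\max\|\Xi_k-\Xi'_k\|+\max\|\zeta_k-\zeta_k'\|\big).
\]
Hence, for $t_0$ small,
\begin{equation}\label{eq:Xi}
\max\|\Xi_k\|\leq Ct_0^2,\qquad\max\|\Xi_k-\Xi_k'\|\leq Ct_0^2\max\|\zeta_k-\zeta_k'\| .
\end{equation}

Doob's inequality for the martingale $\tau^{-k}\zeta_k^v$ gives $\PE\max\|\zeta_k\|^2\leq Ct_0^3$. By \eqref{eq:zeta}, as $t_0\to0$ and $\gamma/t_0\to0$, the covariance matrix of $t_0^{-3/2}(\zeta^x_n,t_0\zeta^v_n)$ converges to the invertible matrix
\[
2\kappa\begin{pmatrix}1/3&1/2\\1/2&1\end{pmatrix}\otimes \mathrm I_D .
\]
The matrices $K_k=\mathrm{Cov}(\zeta_k,\zeta_n)\mathrm{Cov}(\zeta_n)^{-1}$ therefore satisfy $\|K_k\|\leq C$. The bridge $\tilde\zeta_k=\zeta_k-K_k\zeta_n$ is independent of $\zeta_n$, and $\PE\max\|\tilde\zeta_k\|^2\leq Ct_0^3$. For $t_0$ small, the event $\{\max\|\tilde\zeta_k\|\leq t_0\}$ has probability at least $1/2$.

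Fix a bridge in this event and $z\in\mathsf B$. As a function of $g=\zeta_n$, the final state is
\[
\mathcal T(g)=M^nz+g+\Xi_n ,
\]
where $\Xi_n$ is computed from the sequence $\tilde\zeta_k+K_kg$. By \eqref{eq:Xi}, $\Xi_n$ is a $1/2$-Lipschitz function of $g$ when $t_0$ is small. Thus $\mathcal T$ is a $3/2$-Lipschitz bijection of $\R^{2D}$, and
\[
\Leb(\mathcal T^{-1}\mathsf A)\geq(2/3)^{2D}\Leb(\mathsf A).
\]
Since $Mz_0=z_0$, every $g\in\mathcal T^{-1}\mathsf B$ satisfies $\|g\|\leq Ct_0$, and the corresponding trajectory satisfies $\max\|Z_k-z_0\|\leq Ct_0$. Along it, $|V_k|$ and $\sigma|G_k|$ are bounded by $C$, and the force is only evaluated within a distance $Ct_0$ of $x_0$. For $t_0$ small it is therefore a trajectory of the original scheme, and $\mathcal G_n(L')$ holds for some $L'$.

Now fix $t_0$. The density of $\zeta_n$ is bounded below on $\{\|g\|\leq Ct_0\}$, uniformly in small $\gamma$. Integrating first in $g$ and then over the bridge gives the claim.
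\end{proof}

\subsection{Proof of Theorem~\ref{thm:minor}}

Let $H(z)\leq L$. Since $d\geq2$, the set $\{r>0\}$ is connected. Choose a smooth path $\phi:[0,2]\to\{r>0\}$ such that $(\phi,\dot\phi)$ equals $z$ at time $0$ and $z_0$ at time $1$. Define $w^*$ by
\[
w^*(0)=0,\qquad \sqrt{2\kappa}\,\dot w^*=\ddot\phi+\kappa\dot\phi-F(\phi).
\]
Replace $F$ by a bounded Lipschitz field which agrees with it near the range of $\phi$. Realize the noise as $G_{k+1}=\gamma^{-1/2}[w((k+1)\gamma)-w(k\gamma)]$ for a Brownian motion $w$.

When $w=w^*$, the scheme is a consistent one-step method for the differential equation solved by $(\phi,\dot\phi)$. Hence $\max_{k\gamma\leq2}|Z_k-(\phi,\dot\phi)(k\gamma)|\to0$ as $\gamma\to0$. A summation by parts in \eqref{eq:zeta} shows that $(\zeta_k)_{k\gamma\leq2}$ is a Lipschitz function of $w$ for the supremum norms. By \eqref{eq:duhamel} and Gronwall's lemma, $(Z_k)_{k\gamma\leq2}$ is a Lipschitz function of $(Z_0,w)$. Both Lipschitz constants are uniform in $\gamma$.

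There is thus $\eta>0$ with the following property. If $|Z_0-z|$, $\sup_{[0,2]}|w-w^*|$ and $\gamma$ are at most $\eta$, then the modification of $F$ is not seen, $H(Z_k)+\sigma|G_k|$ stays bounded up to $k=\lceil1/\gamma\rceil$, and $Z_{\lceil1/\gamma\rceil}\in\mathsf B$. The event $\{\sup_{[0,2]}|w-w^*|\leq\eta\}$ has a positive probability which does not depend on $\gamma$.

Finitely many such balls of initial conditions cover the compact set $\{H\leq L\}$. The Markov property and Lemma~\ref{lem:local} give the theorem, with $n_\gamma=\lceil1/\gamma\rceil+\lceil t_0/\gamma\rceil$ and $\mathsf m$ the uniform law on $\mathsf B$. \qed

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

We construct a Lyapunov function which is valid up to an energy slightly above $\gamma^{-b}$. We then apply Harris' theorem to a chain which is restarted when it exceeds this energy.

\subsection{Modified energies near the singularities}

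Let $\nu=1/2+1/s=1/b_*$ and $\epsilon(z)=\gamma H(z)^\nu$. Denote by $\mathcal S^m$ the set of smooth functions $f$ on $\{H<\infty\}$ such that, for all multi-indices $i,j$,
\[
|\partial_x^i\partial_v^jf|\leq C_{ij}H^{m+|i|/s-|j|/2}.
\]
By \eqref{eq:Ubounds}, $U$ and $|v|^2/2$ belong to $\mathcal S^1$. The Poisson bracket of elements of $\mathcal S^{1+i\nu}$ and $\mathcal S^{1+j\nu}$ belongs to $\mathcal S^{1+(i+j+1)\nu}$.

\begin{lemma}\label{lem:modified}
There is $c_1>0$ such that the following holds at every $z$ with $\epsilon=\epsilon(z)\leq c_1$.
\begin{enumerate}
\item[(a)] For $f\in\mathcal S^1$ and any point $z'$ visited by the three flows composing $\Phi_\gamma(z)$, it holds $|f(z')-f(z)|\leq C_f\,\epsilon H(z)$.
\item[(b)] $|H\circ\Phi_\gamma-H|\leq C\epsilon^3H$.
\item[(c)] There are $H_j\in\mathcal S^{1+j\nu}$, with $H_0=H$, such that for every $J\geq1$ the function $\tilde H=\sum_{j<J}\gamma^jH_j$ satisfies $|\tilde H\circ\Phi_\gamma-\tilde H|\leq C_J\,\epsilon^{J+1}H$.
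\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z=(x,v)$ and set $e=H(z)$. Use the coordinates $(\xi,\eta)\mapsto(x+e^{-1/s}\xi,\,e^{1/2}\eta)$. By \eqref{eq:Ubounds}, $r(x)\geq ce^{-1/s}$, and $H\asymp e$ on a ball of fixed radius around $(0,e^{-1/2}v)$. On this ball, for $f\in\mathcal S^m$, each derivative of $e^{-m}f$ is bounded independently of $z$.

In these coordinates $\Phi_t$ is the Verlet map with timestep $te^\nu$ for the potential $e^{-1}U$. For $te^\nu\leq c_1$, the three flows move the point by $\mathrm O(te^\nu)$ and keep it in the ball. This proves (a), and also
\begin{equation}\label{eq:taylor}
|\partial_t^k(f\circ\Phi_t)(z)|\leq C_{f,k}\,e^{m+k\nu},\qquad f\in\mathcal S^m,\quad te^\nu\leq c_1 .
\end{equation}
The Verlet maps have order $2$, so $H\circ\Phi_t(z)-H(z)=\mathrm O(t^3)$ as $t\to0$. Taylor's formula and \eqref{eq:taylor} give (b).

Let $H_j$ be the combinations of $j$-fold Poisson brackets of Lemma~\ref{lem:bea}. They belong to $\mathcal S^{1+j\nu}$. The function $t\mapsto\sum_{j<J}t^j[H_j\circ\Phi_t(z)-H_j(z)]$ is $\mathrm O(t^{J+1})$ as $t\to0$. By \eqref{eq:taylor}, its derivative of order $J+1$ is bounded by $Ce^{1+(J+1)\nu}$ for $te^\nu\leq c_1$. This gives (c).
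\end{proof}

Friction acts only on the kinetic energy. The following dilation field transfers the dissipation to the potential energy.

\begin{lemma}\label{lem:virial}
There is $\Lambda\in\mathrm C^\infty(\T^D,\R^D)$ such that $\ps\Lambda F\in\mathcal S^1$ and $\ps\Lambda F\geq sU/2-C$.
\end{lemma}

\begin{proof}
Around each $x^*\in\T^D$, choose a small ball on which $|x_i-x_j|$ is bounded below for all pairs with $x_i^*\neq x_j^*$. On this ball, the field $\Lambda^*(x)=x-x^*$ satisfies $\Lambda_i^*-\Lambda_j^*=x_i-x_j$ for all the other pairs. Glue finitely many of these fields with a partition of unity. We obtain a smooth field $\Lambda$ and $r_1>0$ such that $\Lambda_i-\Lambda_j=x_i-x_j$ whenever $|x_i-x_j|<r_1$.

With $y=x_i-x_j$, the contribution of the pair $(i,j)$ to $\ps\Lambda F$ is $-\ps{\Lambda_i-\Lambda_j}{\nabla u_{ij}(y)}$. It is smooth for $y\neq0$. For $|y|<r_1$ it equals $-\ps y{\nabla u_{ij}(y)}$, which is $(s+\mathrm o(1))u_{ij}(y)$ as $y\to0$ and has derivatives of order $k$ bounded by $C|y|^{-s-k}$. Both claims follow.
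\end{proof}

\subsection{A pathwise drift inequality}

Fix $b'\in(b,b_*)$, and set
\[
E=\gamma^{-b'},\qquad \mathsf D=\{H\leq E\},\qquad\mathcal A=\{\sigma|G_1|\leq\sqrt E\}.
\]
On $\{H\leq4E\}$ we have $\epsilon\leq C\gamma^{1-b'\nu}$, and $1-b'\nu>0$. Choose $J$ such that $\epsilon^{J+1}\leq\gamma^2$ on this set for $\gamma$ small. Define
\[
W(x,v)=\tilde H(x,v)-\delta\ps{\Lambda(x)}v .
\]

\begin{lemma}\label{lem:drift}
For a sufficiently small $\delta>0$ and all small $\gamma$, it holds $H/2\leq W\leq2H$ and $|\nabla_vW|^2\leq CH$ on $\{H\leq4E\}$. If $Z_0=z\in\mathsf D$ and $\mathcal A$ occurs, then $H(Z_1)\leq4E$ and
\begin{equation}\label{eq:drift}
W(Z_1)-W(z)\leq\Delta:=-c\gamma H(z)+\sigma\ps{\nabla_vW(z)}{G_1}+C\gamma(1+|G_1|^2).
\end{equation}
\end{lemma}

\begin{proof}
Here $\mathrm o(1)$ tends to $0$ with $\gamma$, uniformly on $\{H\leq4E\}$. Since $H_j\in\mathcal S^{1+j\nu}$,
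\[
\tilde H=(1+\mathrm o(1))H,\qquad\nabla_v\tilde H=v+\mathrm o(1)H^{1/2},\qquad|\nabla_v^2\tilde H|\leq C.
\]
As $H\geq1$, the first two bounds follow.

Let $v'=\tau v+\sigma G_1$. On $\mathcal A$ we have $H(x,v')\leq2H(z)+\sigma^2|G_1|^2\leq3E$. Hence $H(Z_1)\leq4E$ by Lemma~\ref{lem:modified}(b). Taylor's formula in the velocity gives
\begin{equation}\label{eq:Ostep}
W(x,v')-W(z)\leq\gamma\big[(C\delta-\kappa)|v|^2+\mathrm o(1)H(z)\big]+\sigma\ps{\nabla_vW(z)}{G_1}+C\gamma(1+|G_1|^2).
\end{equation}

The derivatives of $\ps\Lambda v$ along the flows $A_t$ and $B_t$ are $\ps{(\nabla\Lambda)v}v$ and $\ps\Lambda F$. Both belong to $\mathcal S^1$. Each flow is run for a total time $\gamma$ in $\Phi_\gamma$. By Lemma~\ref{lem:modified}(a), the increment of $\ps\Lambda v$ under $\Phi_\gamma$ is therefore
\[
\gamma\big[\ps{(\nabla\Lambda)v}v+\ps\Lambda F+\mathrm o(1)H\big].
\]
With Lemmas~\ref{lem:modified}(c) and~\ref{lem:virial}, this yields
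\[
W(Z_1)-W(x,v')\leq\gamma\big[-\delta sU(x)/2+C\delta|v'|^2+C+\mathrm o(1)H(x,v')\big].
\]
Add this to \eqref{eq:Ostep} and use $|v'|^2\leq2|v|^2+2\sigma^2|G_1|^2$. The result follows by taking first $\delta$ and then $\gamma$ small.
\end{proof}

We will twice use the following bound, valid for a standard Gaussian vector $G$ in $\R^D$, $p\in\R^D$ and $0\leq q\leq1/4$:
\begin{equation}\label{eq:gauss}
\PE\exp\big(\ps pG+q|G|^2\big)\leq\exp\big(|p|^2+2Dq\big).
\end{equation}

\subsection{The restarted chain}

Define a chain $(\tilde Z_k)$ on $\mathsf D$, with kernel $\tilde R$, as follows. It performs the step \eqref{eq:scheme}, except that it jumps to $z_0$ if $\sigma|G_{k+1}|>\sqrt E$ or if the step would leave $\mathsf D$. It coincides with $(Z_k)$ before the time $T$ of the first such restart. Note that $\PP(\mathcal A^{\mathrm c})\leq C\rme^{-E/4}$.

By \eqref{eq:drift} and \eqref{eq:gauss}, there is $\theta>0$ such that, for $z\in\mathsf D$,
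\[
\PE_z\big[\rme^{\theta W(Z_1)};\mathcal A\big]\leq\rme^{\theta W(z)}\,\rme^{\gamma(C-cH(z))}\leq\rme^{\theta W(z)}+C .
\]
If the first restart is not caused by a large Gaussian increment, then $E<H(Z_T)\leq 4E$, and so $W(Z_T)\geq E/2$. Summing the last inequality up to time $\min(T,n)$ gives
\begin{equation}\label{eq:exit}
\PP_z(T\leq n)\leq\rme^{-\theta E/2}\big(\rme^{2\theta H(z)}+Cn\big)+Cn\,\rme^{-E/4}\leq\tfrac12\exp(-\gamma^{-b})
\end{equation}
for $H(z)\leq\gamma^{-b}$, $n\leq\exp(\gamma^{-b})$ and $\gamma$ small.

On $\mathcal A$ a restart can only decrease $W$, so $0\leq W(\tilde Z_1)\leq W(z)+\Delta$. The event $\mathcal A$ is symmetric in $G_1$, whence $\PE[\Delta;\mathcal A]\leq\gamma(C-cH(z))$. Moreover $\PE\Delta^2\leq C\gamma H(z)+C\gamma^2H(z)^2$. It follows that
\begin{equation}\label{eq:lyap}
\tilde RW^j\leq(1-c\gamma)W^j+C\gamma\quad\text{on }\mathsf D,\qquad j=1,2 .
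\end{equation}
In particular $\tilde R^kW\leq\rme^{-ck\gamma}W+C$ for all $k$.

For $\gamma$ small, no restart occurs on $\mathcal G_{n_\gamma}(L')$. Theorem~\ref{thm:minor} thus provides a minorization of $\tilde R^{n_\gamma}$ on any fixed level set of $W$. By Lemma~\ref{lem:harris} with $\mathcal V=2W$, the kernel $\tilde R$ has a unique invariant probability measure $\mu_\gamma$, and
\begin{equation}\label{eq:tildemix}
\|\delta_z\tilde R^n-\mu_\gamma\|_H\leq CH(z)\,\rme^{-\lambda n\gamma},\qquad z\in\mathsf D,\ n\geq0 .
\end{equation}
Together with \eqref{eq:exit}, this proves \eqref{eq:mix}.

\subsection{Bias and time averages}\label{sec:bias}

Let $\mu'=\mu(\cdot\,|\,\mathsf D)$ and $\mathsf D'=\{H\leq E/2\}$. Since $H^k\rme^{-H/2}$ is Lebesgue integrable for every $k$, it holds $\|\mu'-\mu\|_H\leq C\rme^{-cE}$.

If $Z_0$ has law $\mu$, then so does $Z'=(X_0,\tau V_0+\sigma G_1)$. With probability at least $1-C\rme^{-cE}$, we have $Z_0\in\mathsf D$ and $Z'\in\mathsf D'$, and $\mathcal A$ occurs. In that case there is no restart. For $|f|\leq H$ we deduce that
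\[
\mu'\tilde Rf=\int_{\mathsf D'}f\circ\Phi_\gamma\,\rmd\mu+\mathrm O(\gamma^3).
\]
On $\mathsf D'$, Lemma~\ref{lem:modified}(b) gives $|H\circ\Phi_\gamma-H|\leq C\gamma^3H^{1+3\nu}\leq H/2$. Since $\Phi_\gamma$ preserves the Lebesgue measure,
\[
\Big|\int_{\Phi_\gamma(\mathsf D')}f\,\rmd\mu-\int_{\mathsf D'}f\circ\Phi_\gamma\,\rmd\mu\Big|
\leq\int_{\mathsf D'}2H\,\big|\rme^{H-H\circ\Phi_\gamma}-1\big|\,\rmd\mu
\leq C\gamma^3\int H^{2+3\nu}\rme^{H/2}\,\rmd\mu\leq C\gamma^3 .
\]
Taking $f=H$ shows that the integral of $H$ over $\Phi_\gamma(\mathsf D')$ is $\mu(H)+\mathrm O(\gamma^3)$. Its integral over the complement is therefore $\mathrm O(\gamma^3)$. Altogether, $\|\mu'\tilde R-\mu'\|_H\leq C\gamma^3$.

The signed measure $\mu'\tilde R-\mu'$ has mass zero, so \eqref{eq:tildemix} yields
\[
\|\mu_\gamma-\mu'\|_H\leq\sum_{n\geq0}\|(\mu'\tilde R-\mu')\tilde R^n\|_H\leq C\gamma^3\sum_{n\geq0}\rme^{-\lambda n\gamma}\leq C\gamma^2 .
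\]
This proves \eqref{eq:bias}.

Finally, let $\bar f=f-\mu_\gamma(f)$. By \eqref{eq:tildemix} and \eqref{eq:lyap}, for $j\leq k$,
\[
\big|\PE_z[\bar f(\tilde Z_j)\bar f(\tilde Z_k)]\big|\leq C\rme^{-\lambda(k-j)\gamma}\,\PE_z[H(\tilde Z_j)^2]\leq C\rme^{-\lambda(k-j)\gamma}H(z)^2 .
\]
The second moment of $n^{-1}\sum_{k=1}^n\bar f(\tilde Z_k)$ is thus at most $CH(z)^2/(n\gamma)$. Chebyshev's inequality, \eqref{eq:bias} and \eqref{eq:exit} give \eqref{eq:average}. \qed

\section{Proofs of Theorem~\ref{thm:ergodic} and Proposition~\ref{prop:blowup}}\label{sec:fixed}

Let $\tilde V_{k+1}=\tau V_k+\sigma G_{k+1}$, and let $Y_{k+1}$ be the new point at which the force is evaluated during the step. For position Verlet,
\[
Y_{k+1}=X_k+\tfrac\gamma2\tilde V_{k+1},\qquad V_{k+1}=\tilde V_{k+1}+\gamma F(Y_{k+1}),\qquad X_{k+1}=Y_{k+1}+\tfrac\gamma2V_{k+1}.
\]
For velocity Verlet,
\[
Y_{k+1}=X_{k+1}=X_k+\gamma\tilde V_{k+1}+\tfrac{\gamma^2}2F(X_k),\qquad V_{k+1}=\tilde V_{k+1}+\tfrac\gamma2[F(X_k)+F(Y_{k+1})].
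\]
Given the past, the lift of $Y_{k+1}$ is Gaussian with covariance $\gamma^2\sigma^2\mathrm I_D/4$ or $\gamma^2\sigma^2\mathrm I_D$. The conditional density of $Y_{k+1}$ on $\T^D$ is therefore bounded above and below by positive constants which do not depend on the past. Moreover,
\begin{equation}\label{eq:Ftail}
\Leb(|F|>t)\asymp t^{-\alpha},\qquad t\geq1 .
\end{equation}
The upper bound comes from \eqref{eq:Ubounds}. For the lower bound, put one pair at distance less than $ct^{-1/(s+1)}$ and keep all other distances bounded below.

Set $S(z)=|v|$ for position Verlet and $S(z)=|v|+\gamma|F(x)|/(2\tau)$ for velocity Verlet. In both cases,
\begin{align}
S(Z_{k+1})&\leq\tau S(Z_k)+\chi_{k+1},\qquad\chi_{k+1}=\sigma|G_{k+1}|+\gamma|F(Y_{k+1})|/\tau,\label{eq:Sup}\\
|V_{k+1}|&\geq\gamma|F(Y_{k+1})|/2-S(Z_k)-\sigma|G_{k+1}|.\label{eq:Slow}
\end{align}
By \eqref{eq:Ftail}, the conditional probability that $\chi_{k+1}>t$ is at most $Ct^{-\alpha}$.

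\subsection{Drift and small sets}

Let $\mathcal V=1+S^p$. Since $p<\min(1,\alpha)$, \eqref{eq:Sup} gives $R_\gamma\mathcal V\leq\tau^p\mathcal V+C$. Hence $R^k_\gamma\mathcal V\leq\tau^p\mathcal V+K$ for all $k\geq1$ and some $K$. By Lemma~\ref{lem:harris}, part (a) of Theorem~\ref{thm:ergodic} follows once we minorize some power of $R_\gamma$ on an arbitrary set $\{S\leq L\}$.

Lift the chain to $\R^{2D}$, with $X_0\in[0,1]^D$. Let $\mathsf B\subset\R^D$ be a closed ball without collisions. Fix $n$. As long as the $Y_k$ belong to $\mathsf B$, the conditional mean of the next one stays bounded. The joint density of $(Y_1,\dots,Y_{n+1})$ is therefore bounded below on $\mathsf B^{n+1}$, uniformly over $S(Z_0)\leq L$.

For velocity Verlet, $Z_2=(Y_2,(Y_2-Y_1)/\gamma+\gamma F(Y_2)/2)$ is a fixed function of $(Y_1,Y_2)$. This gives a minorization of $R_\gamma^2$.

For position Verlet, let $\psi(y)=2y+\gamma^2F(y)/2$. Then
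\[
X_{k+1}=\psi(Y_{k+1})-X_k,\qquad V_{k+1}=2(X_{k+1}-Y_{k+1})/\gamma .
\]
We claim that $\psi$ is a local diffeomorphism at some point. Let $y\in(\R^d)^N$ consist of distinct collinear points. The Hessian of $\sum_{i<j} c_{ij}|y_i-y_j|^{-s}$ at $y$ is block diagonal. Its block along the line is the Laplacian matrix of the complete graph with positive weights, and each transverse block is the opposite of such a matrix. Its kernel thus consists of the common translations. By \Aone, this Hessian is the limit of $t^{s+2}\nabla^2U(ty)$ as $t\to0$, and $\nabla^2U$ also vanishes on common translations. For $t$ small, every eigenvalue of $\nabla^2U(ty)$ is then zero or larger than $4/\gamma^2$ in modulus. So $\nabla\psi(ty)$ is invertible.

Choose $\mathsf B$ around this point. There is a ball $\mathsf B'$ such that the law of $(\psi(Y_1),\dots,\psi(Y_n),Y_{n+1})$ dominates a positive multiple of the uniform law on $(\mathsf B')^n\times\mathsf B$. Under this uniform law, the variable
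\[
X_n=(-1)^nX_0+\sum_{k=1}^n(-1)^{n-k}\psi(Y_k)
\]
is independent of $Y_{n+1}$. For $n$ large, its density is bounded below on $[0,1]^D$, uniformly in $X_0\in[0,1]^D$. Since $Z_{n+1}$ is a fixed function of $(X_n,Y_{n+1})$, this gives a minorization of $R_\gamma^{n+1}$ and proves (a).

\subsection{Tails of the invariant measure}

By \eqref{eq:Sup}, $S(Z_n)\leq\tau^nS(Z_0)+\sum_{j<n}\tau^j\chi_{n-j}$. If the sum exceeds $t$, then $\chi_{n-j}>t(1-\sqrt\tau)\tau^{-j/2}$ for some $j$. By a union bound this has probability at most $Ct^{-\alpha}$. Letting $n\to\infty$ gives the upper bound in (b).

For the lower bound, start from $\pi_\gamma$ and use \eqref{eq:Slow} and \eqref{eq:Ftail}. For $t$ large,
\[
\pi_\gamma(|v|>t)\geq\PP\big(S(Z_0)\leq t,\ |F(Y_1)|>6t/\gamma\big)-\PP(\sigma|G_1|>t)\geq ct^{-\alpha}.
\]
If $\alpha\leq2$, then $\pi_\gamma(|v|^2)=\infty$. By the ergodic theorem, the averages of $|V_k|^2$ tend to infinity almost surely under the stationary law. This event is shift invariant, so by (a) it has probability one for every initial condition. \qed

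\subsection{Proof of Proposition~\ref{prop:blowup}}

Constants are again independent of $\gamma$. For $\gamma$ small, the conditional density of $Y_{k+1}$ is at least $\exp(-C\gamma^{-3})$. We have
\[
V_{k+1}-\tau V_k-\sigma G_{k+1}=\gamma'[F(Y_{k+1})+f_k],
\]
where $\gamma'\geq\gamma/2$ and $f_k$ is determined by $Z_k$. For $t$ large and any vector $f$, it holds $\Leb(|F+f|>t)\geq ct^{-\alpha}$. To see this, use the set $\{|F|>3t\}$ if $|f|\leq2t$, and the set $\{|F|<t\}$ otherwise.

Take $t=n^q$ with $1/2<q<1/\alpha$. The probability that $|F(Y_{k+1})+f_k|\leq t$ for all $1\leq k<n$ is at most
\[
\exp\big(-c\,n^{1-q\alpha}\exp(-C\gamma^{-3})\big),
\]
which tends to $0$ because $b>3$. Also $\max_{k\leq n}|G_k|\leq n^{1/4}$ with probability tending to one. With probability tending to one, some $|V_k|$ with $1\leq k\leq n$ therefore exceeds $c\gamma n^q$. The average is then at least $c\gamma^2n^{2q-1}$, which tends to infinity. \qed

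\section{Proof of Theorem~\ref{thm:trap}}\label{sec:trap}

We pass to a frame which follows a resonant motion, average over one period, and bound the exit time from the resulting well. Throughout, $\mathrm o(1)$ refers to $\gamma\to0$.

\subsection{The resonant frame}

Since $s>3d-2$ and $b<b_\dagger$, we can choose $\vartheta$ with
\begin{equation}\label{eq:theta}
\max\Big(\frac1{s+2-d},\frac b{s-d}\Big)<\vartheta<\frac2{s+d+2}.
\end{equation}
Take an integer $m\sim\gamma^{-\vartheta}$ congruent to $1$ modulo $d!$, and set $m_i=m+i\,d!$ for $1\leq i\leq d$. These integers are pairwise coprime: a common prime factor of two of them would be at most $d$, whereas each is congruent to $1$ modulo $d!$. Define
\[
\ell=\frac1m,\qquad P=m_1\cdots m_d\sim\ell^{-d},\qquad a=\Big(\frac1{m_1},\dots,\frac1{m_d}\Big),\qquad \mathsf L=\prod_{i=1}^d(m_i^{-1}\Z/\Z).
\]
By the Chinese remainder theorem, $ka$ runs once through $\mathsf L$ as $k$ runs from $0$ to $P-1$.

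The reference motion $\bar x(t)$ is as follows. Particles $2,\dots,N$ rest at points of $\mathsf L$ whose distances to each other and to $0$ are at least $c$. Particle $1$ has velocity $a/\gamma$. It starts from $0$ for position Verlet, and from $a/2$ for velocity Verlet. The force is evaluated at the times $t_k=(k+1/2)\gamma$ in the first case and $t_k=k\gamma$ in the second. In both cases $\bar x_1(t_k)=a/2+ka$. Let $z_\gamma=(\bar x(0),\dot{\bar x}(0))$. Then $H(z_\gamma)\leq C(\ell/\gamma)^2\leq\gamma^{-2}$.

Lift the positions, and let $\Pi$ be the orthogonal projection onto $\mathsf E=\{x\in(\R^d)^N:\sum_ix_i=0\}$. Since $U$ is translation invariant, $(\Pi X_k,\Pi V_k)$ follows \eqref{eq:scheme} with noise $\Pi G_k$. Set $\bar v=\Pi\dot{\bar x}$, so that $|\bar v|\asymp\ell/\gamma$. With $\mathcal E=\ell^{d-s}$, define $w_k=(\xi_k,\eta_k)\in\mathsf E^2$ by
\[
\Pi X_k=\Pi\bar x(k\gamma)+\ell\,\xi_k,\qquad\Pi V_k=\bar v+\mathcal E^{1/2}\eta_k .
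\]
Thus $w_0=0$. Introduce also
\[
h=\frac{\gamma\mathcal E^{1/2}}\ell,\qquad g=\frac{(1-\tau)\bar v}{h\,\mathcal E^{1/2}},\qquad U^{(k)}(\xi)=\mathcal E^{-1}U(\bar x(t_k)+\ell\xi).
\]
In these variables the scheme reads
\begin{equation}\label{eq:frame}
w_{k+1}=\psi_k\big(\xi_k,\ \tau\eta_k+\sigma\mathcal E^{-1/2}\Pi G_{k+1}\big).
\end{equation}
Here $\psi_k$ is the shift $\eta\mapsto\eta-hg$ followed by a Verlet step of size $h$. This step uses the potential $U^{(k)}$ for position Verlet, and $U^{(k)}$ then $U^{(k+1)}$ for velocity Verlet. The maps $\psi_k$ are symplectic and $P$-periodic in $k$. By \eqref{eq:theta}, for some $\varsigma>0$ and $\gamma$ small,
\begin{equation}\label{eq:small}
\epsilon:=Ph\sim\gamma\,\ell^{-(s+d+2)/2}\leq\gamma^\varsigma,\qquad|g|\asymp\ell^{s+2-d}/\gamma\to0,\qquad\gamma^b\mathcal E\to\infty .
\end{equation}

\subsection{Averaging over one period}

Over one period, $\bar x_1(t_k)-\bar x_j$ runs once through $a/2+\mathsf L$. After division by $\ell$, the points of this set converge to those of $(\Z+1/2)^d$. For $|\xi|\leq1/10$, the displacement $\ell(\xi_1-\xi_j)$ changes their distances to $0$ by bounded factors only. The terms $U_0$ and $u_{ij}$ with $i,j\geq2$ contribute $\mathrm O(\mathcal E^{-1})$ to $U^{(k)}$ and its derivatives. Since $s>d$, \Aone\ gives on this ball, for every $i\geq0$,
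\begin{equation}\label{eq:L1}
\frac1P\sum_{k=0}^{P-1}\|U^{(k)}\|_{\mathrm C^i}\leq C_i\Big(1+\sum_{q\in(\Z+1/2)^d}|q|^{-s}\Big)<\infty .
\end{equation}
By dominated convergence, $\bar U=P^{-1}\sum_{k<P}U^{(k)}$ converges in $\mathrm C^2$ to
\[
U_\infty(\xi)=\sum_{j=2}^Nc_{1j}\,\mathcal Z(\xi_1-\xi_j),\qquad\mathcal Z(y)=\sum_{q\in(\Z+1/2)^d}|q+y|^{-s}.
\]
By cubic symmetry, $\nabla\mathcal Z(0)=0$ and $\nabla^2\mathcal Z(0)$ is a multiple of the identity. This multiple is positive, because the Laplacian of $|y|^{-s}$ is $s(s+2-d)|y|^{-s-2}>0$. Hence $0$ is a nondegenerate minimum of $U_\infty$ on $\mathsf E$.

Let $K_\infty(w)=|\eta|^2/2+U_\infty(\xi)-U_\infty(0)$. We fix $\varrho\in(0,1/100)$ such that
\begin{equation}\label{eq:well}
K_\infty(w)\asymp|w|^2,\qquad|\eta|^2+\ps\xi{\nabla U_\infty(\xi)}\geq c|w|^2\qquad\text{for }|w|\leq2\varrho .
\end{equation}

\begin{lemma}\label{lem:periodic}
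There is a $P$-periodic sequence of functions $W_k$ such that, uniformly in $k$ and $|w|\leq2\varrho$, the $W_k$ are bounded in $\mathrm C^2$, converge to $K_\infty$ in $\mathrm C^1$ as $\gamma\to0$, and satisfy
\[
W_{k+1}\circ\psi_k-W_k=\frac{\kappa\gamma}2\big[|\eta|^2-\ps\xi{\nabla U_\infty(\xi)}+\mathrm o(1)\big].
\]
\end{lemma}

\begin{proof}
Let $\Psi_k=\psi_{k-1}\circ\dots\circ\psi_0$ and $\Psi=\Psi_P$. Keep $P$, $g$ and the $U^{(k)}$ fixed, and regard $\epsilon=Ph$ as a free parameter. Then $\Psi$ is the time-one map of a Hamiltonian $\epsilon\mathcal K_t$ which is piecewise constant in $t$. By \eqref{eq:L1}, on $\{|w|\leq1/10\}$,
\[
\int_0^1\|\mathcal K_t\|_{\mathrm C^i}\,\rmd t\leq C_i,\qquad
\int_0^1\mathcal K_t\,\rmd t=K_0:=\frac{|\eta|^2}2+\bar U(\xi)+\ps g\xi .
\]
Apply Gronwall's lemma to this flow and to its variational equations. For $|w|\leq1/20$ and $\epsilon$ below a fixed constant, each derivative of $\Psi_k$ in $(\epsilon,w)$ is bounded uniformly in $k\leq P$ and $\gamma$. In particular $\Psi_k$ and its inverse are within $\mathrm O(\epsilon)$ of the identity in $\mathrm C^2$ on a slightly smaller ball. The derivative of $\Psi$ in $\epsilon$ at $0$ is the Hamiltonian vector field of $K_0$.

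Return to the actual value of $\epsilon$, and apply Lemma~\ref{lem:bea} with $J$ so large that $\epsilon^{J+1}\leq\gamma^2$. This is possible by \eqref{eq:small}. We obtain a function $\tilde K$ with $\|\tilde K-K_0\|_{\mathrm C^2}\leq C\epsilon$ and $|\tilde K\circ\Psi-\tilde K|\leq C\gamma^2$. Set
\[
W=\tilde K-U_\infty(0)+\frac{\kappa\gamma}{2h}\ps\xi\eta .
\]
Since $\gamma/h\to0$ and $g\to0$, $W$ converges to $K_\infty$ in $\mathrm C^2$. The increment of $\ps\xi\eta$ under $\Psi$ is $\epsilon[|\eta|^2-\ps\xi{\nabla\bar U+g}]+\mathrm O(\epsilon^2)$. Therefore
\begin{equation}\label{eq:period}
\frac1P(W\circ\Psi-W)=\frac{\kappa\gamma}2\big[|\eta|^2-\ps\xi{\nabla U_\infty(\xi)}+\mathrm o(1)\big].
\end{equation}

We spread this increment over the period by setting
\[
W_k=\Big[W+\frac kP(W\circ\Psi-W)\Big]\circ\Psi_k^{-1},\qquad0\leq k\leq P .
\]
Then $W_0=W_P=W$, so the sequence extends periodically. The bound and the convergence follow from those of $W$ and $\Psi_k^{\pm1}$. Finally,
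\[
W_{k+1}\circ\psi_k-W_k=P^{-1}(W\circ\Psi-W)\circ\Psi_k^{-1},
\]
and \eqref{eq:period} gives the last claim.
\end{proof}

\subsection{Exit time from the well}

Let $\mathcal A_k=\{\sigma\mathcal E^{-1/2}|G_{k+1}|\leq\gamma^{1/4}\}$. For $\gamma$ small, $\PP(\mathcal A_k^{\mathrm c})\leq C\rme^{-\mathcal E}$. Suppose that $|w_k|\leq\varrho$ and that $\mathcal A_k$ occurs. Then $|w_{k+1}-w_k|=\mathrm o(1)$. We use \eqref{eq:frame}, Taylor's formula for $W_k$ in the variable $\eta$, and Lemma~\ref{lem:periodic}. Since $\nabla_\eta W_k=\eta+\mathrm o(1)$, friction contributes $-\kappa\gamma[|\eta_k|^2+\mathrm o(1)]$. With \eqref{eq:well}, we find
\[
W_{k+1}(w_{k+1})-W_k(w_k)\leq\gamma\big[-c|w_k|^2+\mathrm o(1)\big]+\frac\sigma{\mathcal E^{1/2}}\ps{\nabla_\eta W_k(w_k)}{G_{k+1}}+\frac{C\gamma}{\mathcal E}|G_{k+1}|^2 .
\]
Set $Q_k=\exp(\theta\mathcal EW_k(w_k))$. For a small fixed $\theta>0$, \eqref{eq:gauss} gives, on $\{|w_k|\leq\varrho\}$,
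\begin{equation}\label{eq:super}
\PE\big[Q_{k+1}\mathbf 1_{\mathcal A_k}\,\big|\,G_1,\dots,G_k\big]\leq Q_k\exp\big(\gamma\mathcal E[-c|w_k|^2+\mathrm o(1)]\big).
\end{equation}

By \eqref{eq:well}, we can fix $\varrho_1\in(0,\varrho/2)$ and numbers $e_1<e_2$ such that $K_\infty<e_1$ on $\{|w|\leq2\varrho_1\}$ and $K_\infty>e_2$ on $\{\varrho\leq|w|\leq2\varrho\}$. Let $\gamma$ be small. When $\varrho_1\leq|w_k|\leq\varrho$, the right-hand side of \eqref{eq:super} is at most $Q_k$. When $|w_k|\leq\varrho_1$, we have $Q_{k+1}\leq\rme^{\theta\mathcal Ee_1}$ on $\mathcal A_k$.

Let $T$ be the first $k$ with $|w_k|>\varrho$. If $\mathcal A_0,\dots,\mathcal A_{T-1}$ all occur, then $Q_T\geq\rme^{\theta\mathcal Ee_2}$. Summing the two bounds up to time $\min(T,n)$ gives
\[
\PP_{z_\gamma}(T\leq n)\leq(n+1)\,\rme^{-\theta(e_2-e_1)\mathcal E}+Cn\,\rme^{-\mathcal E}.
\]
By \eqref{eq:small}, this is at most $\exp(-\gamma^{-b})$ for $n=\lfloor\exp(\gamma^{-b})\rfloor$ and $\gamma$ small. For $k<T$,
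\[
|V_k|\geq|\bar v|-\varrho\,\mathcal E^{1/2}\geq(c-\varrho h)\,\ell/\gamma\geq\gamma^{-1/2},
\]
because $h\to0$ and $\vartheta<1/4$. This proves the first assertion.

Suppose now that \eqref{eq:false} holds. Apply it at $z_\gamma$ and at the fixed point $z_0$, with the same $n$. Since $H(z_\gamma)\leq\gamma^{-2}$, we get $\tv{\delta_{z_\gamma}R_\gamma^n-\delta_{z_0}R_\gamma^n}\to0$. However, the set $\{|v|\geq\gamma^{-1/2}\}$ has probability tending to $1$ under the first law. By Theorem~\ref{thm:uniform}, which applies because $b<b_*$, it has probability tending to $0$ under the second. This is a contradiction. \qed

\appendix
\section{Classical results used in the proofs}

The first result is Harris' theorem, in the quantitative form of \cite{HM11}, applied to a power of the kernel.

\begin{lemma}\label{lem:harris}
Let $R$ be a Markov kernel and $\mathcal V\geq1$ a finite measurable function. Let $m\geq1$ be an integer, $\rho\in(0,1)$ and $K,\varepsilon>0$. Assume that $R^k\mathcal V\leq\mathcal V+K$ for all $k$, and that $R^m\mathcal V\leq\rho\mathcal V+K$. Assume also that $R^m(z,\cdot)\geq\varepsilon\,\mathsf m$ whenever $\mathcal V(z)\leq3K/(1-\rho)$, for some probability measure $\mathsf m$. Then $R$ has a unique invariant probability measure $\pi$, and
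\[
\|\delta_zR^n-\pi\|_{\mathcal V}\leq C\bar\rho^{\,n/m}\,\mathcal V(z),
\]
where $C$ and $\bar\rho<1$ depend only on $\rho$, $K$ and $\varepsilon$.
\end{lemma}

The second result is backward error analysis at a finite order. See \cite{BG94} and \cite[Sections IX.1 and IX.3]{HLW06} for the general statement, and \cite[Section IX.4]{HLW06} for splitting methods.

\begin{lemma}\label{lem:bea}
Let $(\Psi^\epsilon)_{0\leq\epsilon\leq\epsilon_0}$ be symplectic maps defined on a closed ball and smooth in $(\epsilon,w)$. Assume that $\Psi^0$ is the identity and that $\partial_\epsilon\Psi^\epsilon|_{\epsilon=0}$ is the Hamiltonian vector field of $K_0$. Then there are smooth functions $K_1,K_2,\dots$ such that, for every $J\geq1$, the function $\tilde K=\sum_{j<J}\epsilon^jK_j$ satisfies
\[
|\tilde K\circ\Psi^\epsilon-\tilde K|\leq C\epsilon^{J+1}
\]
on any smaller concentric ball, for $\epsilon$ small. The constant $C$, the threshold for $\epsilon$ and the $\mathrm C^2$ norms of $K_1,\dots,K_{J-1}$ depend only on $J$, $\epsilon_0$, the two balls, and bounds on finitely many derivatives of $(\epsilon,w)\mapsto\Psi^\epsilon(w)$.

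For the two Verlet maps, $K_j$ can be taken to be a universal linear combination of $j$-fold Poisson brackets of $U$ and $|v|^2/2$. It is then defined wherever $U$ is smooth.
\end{lemma}

The dependence of the constants can be read from the construction. The Hamiltonian vector field of $K_j$ is a universal polynomial in the derivatives of $\Psi^\epsilon$ at $\epsilon=0$, and $K_j$ is normalized to vanish at the centre of the ball. The time-$\epsilon$ flow of $\tilde K$ conserves $\tilde K$, and it has the same Taylor polynomial of degree $J$ in $\epsilon$ as $\Psi^\epsilon$.

\end{document}
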